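\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\vphi}{\varphi}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Mat}{\mathrm{M}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}

\title{On the Hermitian Level of Division Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hermitian level of a ring with involution is the least number of hermitian squares
whose sum is $-1$. We show that every positive integer is the hermitian level of a
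finite-dimensional division algebra, with an involution of any prescribed type. For each
$2$-power degree, we determine exactly which integers occur as levels that persist under
odd-degree extensions of the base field. For orthogonal involutions in degree $2^r$, these
are the integers in whose binary expansion any $r$ consecutive ones are followed only by
zeros. The main step is a bound on the first Witt index of the multiples of a generic
quadratic form.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(D,\sigma)$ be a division algebra with involution, finite-dimensional over its center
and of characteristic not $2$, and let $F$ be the field of central elements fixed by
$\sigma$. The \emph{hermitian level} of $(D,\sigma)$, studied by Lewis in \cite{Lewis}, is
\[
s(D,\sigma)=\inf\{\,n \,:\, -1=x_1^\sigma x_1+\dots+x_n^\sigma x_n
\text{ for some }x_1,\dots,x_n\in D\,\}.
\]

\begin{que}\label{QU:main}
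Which positive integers are of the form $s(D,\sigma)$? Which of them occur when the degree
of $D$ and the type of $\sigma$ are prescribed?
\end{que}

For $D=F$, the answer is a theorem of Pfister \cite{Pfister}: the finite levels of fields
are the powers of $2$. The theory of Pfister forms also shows that only powers of $2$ occur
for quadratic extensions and quaternion algebras with their standard involutions. Other
kinds of level are less constrained. Every positive integer is the level of a commutative
ring, by Dai, Lam and Peng \cite{DLP}, and the product level of a skew field, by Scharlau
and Tschimmel \cite{ST}. Hoffmann \cite{Hoffmann} showed that the level of a quaternion
algebra, defined with ordinary squares, takes infinitely many values other than $2^k$ and
$2^k+1$. To the best of our knowledge, Question~\ref{QU:main} has remained open.

\medskip

We answer its first part as follows.

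\begin{thm}\label{TH:all-values}
Every positive integer $n$ is the hermitian level of a division algebra with orthogonal
involution of degree at most $n+1$. The same holds for unitary involutions, and for
symplectic involutions with the bound $2(n+1)$.
\end{thm}

This follows from a more precise result. Given $r\geq 1$, call a positive integer $n$
\emph{$r$-admissible} if any $r$ consecutive ones in its binary expansion are followed only
by zeros. The $1$-admissible integers are the powers of $2$, and the $2$-admissible ones are
\[
1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 8,\ 9,\ 10,\ 11,\ 12,\ 16,\ 17,\ 18,\ 19,\ 20,\ 21,\ 22,\ 24,\ 32,\ \dots
\]
Say that the level of $(D,\sigma)$ is \emph{persistent} if $s(D_{F'},\sigma_{F'})=s(D,\sigma)$
for every field extension $F'/F$ of odd degree.

\begin{thm}\label{TH:main}
Let $r,n\geq 1$ and fix a type of involution. Put $d=2^r$ if the type is orthogonal or
unitary, and $d=2^{r+1}$ if it is symplectic. Then the following are equivalent:
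\begin{enumerate}[label={\rm(\alph*)}]
\item $n$ is $r$-admissible;
\item there is a division algebra of degree $d$, with an involution of the given type, whose
hermitian level is persistent and equal to $n$.
\end{enumerate}
The algebra in {\rm(b)} can be chosen with center finitely generated over $\Q$.
\end{thm}

We do not know whether the word ``persistent'' can be removed from (b). It can if
anisotropic hermitian forms over division algebras of $2$-power degree stay anisotropic
under odd-degree extensions. This is an open question going back to Bayer-Fluckiger and
Lenstra \cite{BL}; see \cite{PSS} for quaternion algebras with orthogonal involution.
Without persistence, we prove a restriction of the same kind, in which the permitted runs of
ones are about twice as long.

\begin{thm}\label{TH:runs}
Suppose that $2\leq \dim_F D<2^t$ and that $s(D,\sigma)$ is finite. Then the binary expansion
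of $s(D,\sigma)$ does not contain $t$ consecutive ones. In particular, the hermitian levels
of division algebras of bounded degree form a set of density zero.
\end{thm}

To prove Theorem~\ref{TH:main}, we consider a generic division algebra with involution in
which $-1$ is a sum of $n$ hermitian squares. By specialization, its level is exactly $n$
as soon as there is one quadratic form $q$ of dimension $2^r$, over any field of
characteristic $0$, such that the Witt index of $(n+1)\times q$ is at least $2^r$ and that of
$n\times q$ is not. We obtain $q$ from an upper bound on the first Witt index of
$(n+1)\times\qf{z_1,\dots,z_{2^r}}$, the $z_i$ being indeterminates. The bound is proved by
applying Vishik's excellent connections \cite{Vishik} over a sequence of field extensions
dictated by the binary expansion of $n$.

The idea of studying levels through generic isotropy and the theorem of Karpenko and
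Merkurjev \cite{KM} appears in Hoffmann's paper \cite{Hoffmann}, which is the closest earlier
work in method. The link between hermitian and quadratic forms is provided by the isotropy
theorems of Karpenko, Tignol and Zhykhovich \cite{Karpenko_iso}, \cite{KZ}. We use these in
both directions of Theorem~\ref{TH:main}.

\medskip

Section~\ref{sec:prelim} collects the results on hermitian and quadratic forms that we need.
The generic algebra is constructed in Section~\ref{sec:generic}. The bound on the first Witt
index is proved in Section~\ref{sec:first-index}, and Section~\ref{sec:separation} derives
the existence of $q$ from it. Theorems~\ref{TH:all-values} and~\ref{TH:main} are proved in
Section~\ref{sec:levels}, and Theorem~\ref{TH:runs} in Section~\ref{sec:runs}.

\subsection*{Notation}

Fields have characteristic not $2$, and forms are nondegenerate. The orthogonal sum of $m$
copies of a form $\vphi$ is written $m\times\vphi$. We write $i_W(\vphi)$ for the Witt index of
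$\vphi$ and $\vphi_{\an}$ for its anisotropic part. If $\vphi$ is an anisotropic quadratic form
of dimension at least $2$, its \emph{first Witt index} $i_1(\vphi)$ is the least positive value
of $i_W(\vphi_L)$ as $L$ ranges over the extensions of the base field.

An \emph{algebra with involution over $F$} is a pair $(A,\sigma)$, where $A$ is a
finite-dimensional simple $F$-algebra and $\sigma$ is an involution such that $F$ is the field
of central elements fixed by $\sigma$. Degree and index are taken over the center of $A$.

\section{Preliminaries}\label{sec:prelim}

General references for this section are \cite{EKM}, \cite{KMRT} and \cite{Lam}.

\subsection{Hermitian Forms}\label{subsec:hermitian}

Let $(A,\sigma)$ be an algebra with involution over $F$. We denote by $m\times\qf{1}_\sigma$
the hermitian form $(x,y)\mapsto\sum_i x_i^\sigma y_i$ on the right $A$-module $A^m$. Let
$\omega_m(A,\sigma)$ be the largest $j$ such that this form has a totally isotropic submodule
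isomorphic to $A^j$. When $A$ is a division algebra, this is the Witt index. The level
$s(A,\sigma)$ is defined as in the introduction.

\begin{lem}\label{LM:level}
$s(A,\sigma)\leq n$ if and only if $\omega_{n+1}(A,\sigma)\geq 1$.
\end{lem}

\begin{proof}
If $-1=\sum_{i=1}^n x_i^\sigma x_i$, then $(1,x_1,\dots,x_n)$ generates a totally isotropic
submodule isomorphic to $A$. Conversely, such a submodule lies in a hyperbolic orthogonal
summand isometric to $\qf{1,-1}_\sigma$. By Witt cancellation, $\qf{-1}_\sigma$ is then an
orthogonal summand of $n\times\qf{1}_\sigma$.
\end{proof}

Let $E$ be a field. Let $C$ be either $E$, a quadratic field extension of $E$, or a
quaternion division algebra over $E$, equipped with its standard involution, and let $N_C$
be its norm form. A quadratic form $q$ of dimension $e$ over $E$ extends to a hermitian form
$q_C$ over $C$. The adjoint involution $\ad_q$ on $\Mat_e(C)$ is orthogonal, unitary or
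symplectic, respectively. Every involution of the respective type making $\Mat_e(C)$ an
algebra with involution over $E$ arises in this way, up to isomorphism.

Hermitian Morita equivalence takes $m\times\qf{1}_{\ad_q}$ to $m\times q_C$. Moreover, a
hermitian form $h$ over $C$ is isotropic if and only if the quadratic form $x\mapsto h(x,x)$
over $E$ is. Consequently,
\begin{equation}\label{EQ:Morita}
\omega_m(\Mat_e(C),\ad_q)=\Big\lfloor\frac{i_W(m\times q_C)}{e}\Big\rfloor,
\qquad
i_W(m\times q_C)=\frac{i_W(N_C\otimes(m\times q))}{\dim_E C}.
\end{equation}

The following theorem is due to Karpenko in the orthogonal case, to Tignol in the symplectic
case (see \cite{Karpenko_iso} and its appendix), and to Karpenko and Zhykhovich \cite{KZ} in
the unitary case.

\begin{thm}\label{TH:isotropy}
Let $h$ be a hermitian form over an algebra with involution $(A,\sigma)$ over $F$. Suppose
that $h_E$ is isotropic for every field extension $E/F$ such that $A_E$ is simple of index
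$1$ (of index at most $2$, if $\sigma$ is symplectic). Then $h$ becomes isotropic over an
odd-degree extension of $F$.
\end{thm}

We shall use freely that a division algebra with involution of $2$-power degree remains a
division algebra over odd-degree extensions of $F$. We shall also use Springer's theorem,
that such extensions preserve the Witt index of a quadratic form.

\subsection{Quadratic Forms}

The next lemma is standard; compare \cite{WS}.

\begin{lem}\label{LM:Pfister-multiple}
Let $\rho$ be a Pfister form, let $\gamma$ be a quadratic form and put $\vphi=\rho\otimes\gamma$.
\begin{enumerate}[label=(\roman*)]
\item If $\dim\gamma\geq 2$ and $\vphi$ is isotropic, then $i_W(\vphi)\geq\dim\rho$.
\item If $\vphi$ is anisotropic and $U$ is a subspace with $\dim U<\dim\gamma$, then $U^\perp$
contains a subspace isometric to $c\rho$ for some scalar $c\neq 0$.
\end{enumerate}
\end{lem}

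\begin{proof}
If $\rho$ is isotropic, then $\vphi$ is hyperbolic and the lemma is clear. Assume that $\rho$
is anisotropic. Write $\gamma=\qf{a_1,\dots,a_k}$ and let $v=(v_1,\dots,v_k)$ be a nonzero
vector of $\vphi$. The nonzero values of $\rho$ are similarity factors of $\rho$, so replacing
$a_i$ with $a_i\rho(v_i)$ whenever $v_i\neq 0$ does not change the isometry class of $\vphi$.
After this replacement, $\gamma$ represents $\vphi(v)$ nontrivially. Taking $v$ isotropic
proves (i).

For (ii), we induct on $\dim U$, the case $U=0$ being trivial. Take $0\neq v\in U$. By the
previous paragraph, $\vphi\cong\vphi(v)\rho\perp\rho\otimes\gamma'$ with $\dim\gamma'=k-1$. By
Witt's extension theorem, the first summand may be assumed to contain $v$. Now apply the
induction hypothesis to the projection of $U$ to the second summand.
\end{proof}

\begin{thm}\label{TH:KM}
Let $\vphi$ and $\psi$ be anisotropic quadratic forms of dimension at least $2$ over the same
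field.
\begin{enumerate}[label=(\roman*)]
\item {\rm(Karpenko \cite{Karpenko_index})} The integer $\dim\vphi-i_1(\vphi)$ is divisible by a
power of $2$ which is at least $i_1(\vphi)$.
\item {\rm(Karpenko, Merkurjev \cite{KM})} If $\vphi$ and $\psi$ become isotropic over the same
field extensions, then $\dim\vphi-i_1(\vphi)=\dim\psi-i_1(\psi)$.
\end{enumerate}
\end{thm}

\subsection{Cycles on Quadrics}\label{subsec:cycles}

Let $\vphi$ be an anisotropic quadratic form of dimension $2H\geq 4$ over a field of
characteristic $0$, let $X$ be its projective quadric, and put $\iota=i_1(\vphi)$. Over an
algebraic closure, the Chow group of $X$ modulo $2$ has a basis $h^i,l_i$ ($0\leq i<H$). Here
$h$ is the hyperplane class and $l_i$ is the class of an $i$-dimensional linear subspace.
The external products of these classes form a basis for the Chow group of $X\times X$ modulo
$2$. A cycle \emph{contains} a basis element if the corresponding coefficient is nonzero. It
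is \emph{rational} if it is defined over the base field. We need four facts.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:primordial} There is a set $S\subseteq\{0,\dots,H-\iota\}$, containing $0$, such that
\[
\pi=\sum_{a\in S}(h^a\times l_{a+\iota-1}+l_{a+\iota-1}\times h^a)
\]
is rational. (One takes for $\pi$ the \emph{$1$-primordial cycle}.)
\item\label{C:shell} If $i<i_W(\vphi_L)\leq j$ for some field extension $L$, then no rational
cycle contains $h^i\times l_j$.
\item\label{C:restrict} Let $w=i_W(\vphi_L)<H$. Given a rational cycle on $X\times X$, delete
the terms having an index smaller than $w$ and lower both indices of each remaining term by
$w$. The result is a rational cycle for the form $(\vphi_L)_{\an}$ over $L$.
\item\label{C:excellent} Write $2H=Q+j$, with $Q$ a power of $2$ and $0<j\leq Q$. If $0\leq i<j$,
then every rational cycle containing $h^i\times l_i$ also contains $l_{j-1-i}\times h^{j-1-i}$.
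\end{enumerate}
For the first three, see \cite[\S\S72--73]{EKM}. The fourth is part of Vishik's theorem
\cite{Vishik} that two Tate motives which are connected for anisotropic excellent forms of a
given dimension are connected for all anisotropic forms of that dimension. It concerns the
Tate motives of weights $i$ and $i+Q-1$, which in the excellent case belong to the same Rost
motive.

\section{A Generic Division Algebra}\label{sec:generic}

We begin with a well-known specialization principle.

\begin{lem}\label{LM:specialization}
Let $Z$ be a smooth connected variety over a field of characteristic $0$, let $P\to Z$ be a
proper morphism, and let $z$ be a point of $Z$ with values in a field. If the generic fiber
of $P\to Z$ has a rational point, resp.\ a closed point of odd degree, then so does the fiber
over $z$.
\end{lem}

\begin{proof}
Both properties are preserved by field extensions, so it suffices to pass from the fraction
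field of a local ring of $Z$ to its residue field. Dividing by the members of a regular system
of parameters one at a time, we reduce to the case of a discrete valuation ring. Let $K$ be its
fraction field and let $L/K$ be the residue field of the given point. The fundamental equality
$\sum e_if_i=[L:K]$ gives an extension of the valuation to $L$ with residue degree $1$, resp.\
with odd residue degree. Now apply the valuative criterion of properness.
\end{proof}

\begin{prp}\label{PR:generic}
Fix a type of involution, a power of two $d\geq 2$ and an integer $m\geq 3$. There exist a
finitely generated extension $F/\Q$ and a division algebra with involution $(D,\sigma)$ over
$F$, of degree $d$ and of the given type, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\omega_m(D,\sigma)\geq 1$.
\item Let $(A,\tau)$ be an algebra with involution of the same degree and type over a field $E$
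of characteristic $0$, such that $\omega_m(A,\tau)\geq 1$. Then, for every $k\geq 1$ and every
odd-degree extension $F'/F$, there is an odd-degree extension $E'/E$ with
\[
\omega_k(A_{E'},\tau_{E'})\geq\omega_k(D_{F'},\sigma_{F'}).
\]
\end{enumerate}
\end{prp}

\begin{proof}
Choose an algebra with involution $(A_0,\sigma_0)$ over $\Q$ of the given degree and type. Let
$G$ be its group scheme of automorphisms as a $\Q$-algebra with involution. Embed $G$ in some
$\GL_N$ and put $B=\GL_N/G$; this is a smooth connected $\Q$-variety. Twisting $(A_0,\sigma_0)$
by the $G$-torsor $\GL_N\to B$ gives a sheaf of algebras with involution $\calA$ on $B$. By
Hilbert's Theorem~90, every $G$-torsor over a field is a fiber of $\GL_N\to B$. Hence every
algebra with involution of the given degree and type over a field $E\supseteq\Q$ is the fiber
of $\calA$ at some point of $B(E)$.

Let $I_{k,j}\to B$ be the scheme of totally isotropic submodules of $\calA^k$ which are,
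\'etale locally, free direct summands of rank $j$. It is closed in a Grassmann bundle, hence
proper over $B$, and it is \'etale locally constant over $B$. Put $Z=I_{m,1}$. In the
orthogonal and symplectic cases, the geometric fibers of $Z\to B$ are the varieties of totally
isotropic $d$-dimensional subspaces of an $md$-dimensional space. In the unitary case, they are
the varieties of flags of dimensions $(d,md-d)$ in such a space. These varieties are smooth,
and they are connected because $m\geq 3$. Thus $Z$ is smooth and connected.

Let $F=\Q(Z)$ and let $(D,\sigma)$ be the pullback of $\calA$ to $F$. By construction, $D^m$
has a totally isotropic submodule isomorphic to $D$. Every $(A,\tau)$ as in (ii) is the fiber
of $\calA$ at a point of $Z(E)$. Applying Lemma~\ref{LM:specialization} to
$I_{k,j}\times_B Z\to Z$ therefore gives (ii).

It remains to show that $D$ is a division algebra. There is a division algebra with involution
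$(A,\tau)$ of the given degree and type over a field containing $\C$. For involutions of the
first kind, take a tensor product of quaternion algebras whose slots are independent
indeterminates. For unitary involutions, take the symbol algebra over $\C(u,y)$ with generators
$a,b$ and relations $a^d=u$, $b^d=y$, $ab=\zeta ba$, where $\zeta$ is a primitive $d$-th root of
unity; the involution is $\C$-linear, inverts $a$ and fixes $b$. In these examples $-1$ is a
square in the base field, so $(A,\tau)$ is a fiber of $\calA$ over $Z$.

If $D$ had a nonzero proper right ideal, then Lemma~\ref{LM:specialization}, applied to the
scheme of right ideals of that dimension, would produce one in $A$. This is impossible, so $D$
is a division algebra.
\end{proof}

\section{The First Witt Index of a Generic Multiple}\label{sec:first-index}

In this section and the next, we fix $r\geq 1$ and $n\geq 2$, and put
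\[
e=2^r,\qquad g=e/2,\qquad m=n+1.
\]
Observe that $n$ is $r$-admissible if and only if
\begin{equation}\label{EQ:admissible}
M-n\geq 2^l\quad\text{for every $l\geq 0$ and every multiple $M>n$ of $2^{l+r}$.}
\end{equation}

Let $K=\Q(z_1,\dots,z_e)$ be a rational function field, and let
\[
\vphi=m\times\qf{z_1,\dots,z_e}.
\]
This form is anisotropic, being definite at some ordering of $K$.

Let $q=\qf{c_1,\dots,c_e}$ be any $e$-dimensional form over a field $E$ of characteristic $0$.
The assignment $z_i\mapsto c_iy_i^2$ embeds $K$ in the rational function field
$E(y_1,\dots,y_e)$, over which $\qf{z_1,\dots,z_e}$ becomes isometric to $q$. Purely
transcendental extensions preserve Witt indices. As far as Witt indices of multiples are
concerned, we may therefore regard $q$ as a scalar extension of $\qf{z_1,\dots,z_e}$, and we
shall do so without further comment.

\begin{thm}\label{TH:first-index}
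If $r\geq 2$ and $n$ is $r$-admissible, then $i_1(\vphi)\leq e$.
\end{thm}

The proof requires two lemmas. Write $\iota=i_1(\vphi)$ and $H=gm=\frac12\dim\vphi$, and let
\[
\calY=\{\,\tfrac12\dim(\vphi_L)_{\an}\,:\,L\text{ is a field extension of }K\,\}.
\]
The first lemma translates the facts of \ref{subsec:cycles} into a statement about reflections
of intervals.

\begin{lem}\label{LM:blocks}
There is a set $\calB$ of open intervals of length $\iota$, with integer endpoints in $[0,H]$,
such that $(H-\iota,H)\in\calB$ and the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B:avoid} No interval in $\calB$ meets $\calY$.
\item\label{B:reflect} Let $Y\in\calY$ with $Y\geq 2$, and let $Q$ be the least power of $2$
with $Q\geq Y$. If $(T-\iota,T)\in\calB$ and $Q-Y<T\leq Y$, then $(Q-T,Q-T+\iota)\in\calB$.
\item\label{B:power} Let $Q\geq 2$ be a power of $2$ lying in $\calY$. If $(y,y+\iota)\in\calB$
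and $y<Q$, then $(Q-y-\iota,Q-y)\in\calB$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $S$ and $\pi$ as in \ref{C:primordial}, and let $\calB$ consist of the intervals
$(H-a-\iota,H-a)$ with $a\in S$. By \ref{C:shell}, no Witt index $w=i_W(\vphi_L)$ satisfies
$a<w<a+\iota$ with $a\in S$. This is \ref{B:avoid}.

For \ref{B:reflect}, put $a=H-T\in S$, $w=H-Y$ and $j=2Y-Q$. Choose $L$ with $i_W(\vphi_L)=w$.
Then $(\vphi_L)_{\an}$ has dimension $Q+j$ with $0<j\leq Q$, and the hypothesis on $T$ says that
$0\leq a-w<j$. The cycle
\[
\pi\cdot(1\times h^{\iota-1})=\sum_{b\in S}(h^b\times l_b+l_{b+\iota-1}\times h^{b+\iota-1})
\]
is rational and contains $h^a\times l_a$. Applying \ref{C:restrict}, and then \ref{C:excellent}
to $(\vphi_L)_{\an}$, we find that it also contains $l_c\times h^c$ for
\[
c=w+(j-1-(a-w))=2H-Q-1-a.
\]
Hence $b=c-\iota+1$ lies in $S$. The corresponding interval has right endpoint
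$H-b=Q-T+\iota$, as required.

In the situation of \ref{B:power}, we have $y+\iota\leq Q$ by \ref{B:avoid}. We may therefore
apply \ref{B:reflect} with $Y=Q$ and $T=y+\iota$.
\end{proof}

The second lemma supplies elements of $\calY$. Let $\Delta$ be the set consisting of $0$ and of
all integers $\delta$ such that, for some $l\geq 1$,
\[
0\leq\delta\leq 2^{l-1}\qquad\text{and}\qquad m\equiv\pm\delta \pmod{2^l}.
\]

\begin{lem}\label{LM:models}
Let $k=\Q(x_1,x_2,\dots)$ be a rational function field in countably many variables.
\begin{enumerate}[label=(\roman*)]
\item For every $l\geq 1$, there is a binary form $\beta$ over $k$ such that $2^{l-1}\times\beta$
is anisotropic and $2^l\times\beta$ is hyperbolic.
\item Every sum of at most $g$ elements of $\Delta$, repetitions allowed, lies in $\calY$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $a$ be the sum of the squares of the first $2^{l-1}+1$ variables and put
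$\beta=\qf{1,-a}$. The Pfister form $2^l\times\beta$ is isotropic, hence hyperbolic. By
Cassels' theorem \cite[Chapter~IX]{Lam}, $a$ is not a sum of $2^{l-1}$ squares in $k$. Since $k$
is formally real and its nonzero sums of $2^{l-1}$ squares form a group, $2^{l-1}\times\beta$ is
anisotropic.

(ii) For each $\delta\in\Delta$, there is a binary form $\beta$ over $k$ with
$\dim(m\times\beta)_{\an}=2\delta$. Indeed, if $\delta=0$, take $\beta$ hyperbolic. Otherwise,
take $l$ as in the definition of $\Delta$ and $\beta$ as in (i). Then $m\times\beta$ is Witt
equivalent to $\pm(\delta\times\beta)$, which is anisotropic.

Given $\delta_1,\dots,\delta_g\in\Delta$, choose such forms $\beta_1,\dots,\beta_g$, and let
$q=t_1\beta_1\perp\dots\perp t_g\beta_g$ over $k(t_1,\dots,t_g)$. Then $\dim q=e$. The
anisotropic part of $m\times q$ is the orthogonal sum of the forms $t_i(m\times\beta_i)_{\an}$,
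so its dimension is $2\sum_i\delta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:first-index}]
By \eqref{EQ:admissible}, if $P$ is a power of $2$ and $x\geq 0$ is an integer, then
\begin{equation}\label{EQ:adm-m}
m\equiv -x\pmod P\quad\Longrightarrow\quad P\leq e(x+1).
\end{equation}
In particular, every power of $2$ dividing $m$ is at most $e$.

Suppose that $\iota>e$. Consider the positive integers $\mu\in\Delta$ such that
\[
(g\mu-\iota,\,g\mu)\in\calB\qquad\text{and}\qquad m\equiv\mu\pmod P,
\]
where $P$ is the least power of $2$ with $P\geq\mu$. The integer $m$ is one of them. Let $\mu$
be the smallest, and put $x=P-\mu$. Then $0\leq x<P/2$ and $m\equiv-x\pmod P$, so $x\in\Delta$.

By Lemma~\ref{LM:models}, $g\mu\in\calY$. Applying \ref{B:reflect} with $Y=T=g\mu$ and $Q=gP$
gives
\begin{equation}\label{EQ:outer}
(gx,\,gx+\iota)\in\calB.
\end{equation}
Since $\mu+x=P$, Lemma~\ref{LM:models} also gives
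\begin{equation}\label{EQ:values}
\mu,\ gx,\ (g-1)x\in\calY,\qquad
\alpha P\in\calY\quad\text{for all integers }1\leq\alpha\leq g/2.
\end{equation}
Note that $g\geq 2$, because $r\geq 2$. We reach a contradiction in each of four cases.

\medskip

\noindent\emph{Case 1: $x=0$.} The interval $(0,\iota)$ does not contain $\mu=P$, by
\ref{B:avoid}. As $P$ divides $m$, we get $\iota\leq P\leq e$.

\medskip

\noindent\emph{Case 2: $x>0$ and $P>ex$.} Then $P$ is a multiple of $e$, so \eqref{EQ:adm-m}
forces $P=e(x+1)$. Apply \ref{B:power} to \eqref{EQ:outer} with $Q=P$. Since $P-gx=gx+e$, this
yields $(gx+e-\iota,\,gx+e)\in\calB$. That interval contains $gx$, contrary to \ref{B:avoid}.

\medskip

\noindent\emph{Case 3: $P\leq ex$ and $x$ is a power of $2$.} Since $x<P/2$, we have $P\geq 4x$.
Thus $ex=\alpha P$ for an integer $1\leq\alpha\leq g/2$. Applying \ref{B:power} to
\eqref{EQ:outer} with $Q=ex$ yields $(gx-\iota,\,gx)\in\calB$. This interval does not contain
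$(g-1)x$, so $\iota\leq x$. But $x$ divides $P$, hence divides $m$, so $x\leq e$.

\medskip

\noindent\emph{Case 4: $P\leq ex$ and $x$ is not a power of $2$.} Let $R$ be the least power of
$2$ exceeding $x$. From $2x<P\leq ex<eR$ we get $2R\leq P\leq gR$. Thus $gR=\alpha P$ for an
integer $1\leq\alpha\leq g/2$. Put $\mu'=R-x$. Applying \ref{B:power} to \eqref{EQ:outer} with
$Q=gR$ yields $(g\mu'-\iota,\,g\mu')\in\calB$. Furthermore, $0<\mu'<R/2$ and
$m\equiv\mu'\pmod R$. Hence $\mu'$ satisfies all the conditions imposed on $\mu$. Since
$\mu'<x<\mu$, this contradicts the choice of $\mu$.
\end{proof}

\section{Separating Consecutive Multiples}\label{sec:separation}

We keep the notation of Section~\ref{sec:first-index}. Let $\calW$ be the set of Witt indices
of $\vphi$ over all field extensions of $K$. Equivalently, $\calW$ is the set of integers
$i_W(m\times q)$, where $q$ ranges over the $e$-dimensional forms over fields of characteristic
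$0$. Let $W$ be the least element of $\calW$ with $W\geq e$. It exists because $H\in\calW$.

The next statement concerns only quadratic forms, but we prove it by means of the generic
division algebra.

\begin{lem}\label{LM:divisible}
$W$ is divisible by $e$.
\end{lem}

\begin{proof}
Let $F$ and $(D,\sigma)$ be given by Proposition~\ref{PR:generic} for the orthogonal type and
$d=e$. Choose an odd-degree extension $F'/F$ for which $j=\omega_m(D_{F'},\sigma_{F'})$ is as
large as possible; then $j\geq 1$. The anisotropic part of $m\times\qf{1}_\sigma$ over $F'$ stays
anisotropic over all odd-degree extensions of $F'$. By Theorem~\ref{TH:isotropy}, it stays
anisotropic over some splitting field of $D_{F'}$. Over that field, $\sigma$ is adjoint to a
quadratic form $q$ with $i_W(m\times q)=je$. Hence $je\in\calW$ and $W\leq je$.

Conversely, let $q$ be an $e$-dimensional form over a field $E$ of characteristic $0$ with
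$i_W(m\times q)=W$. By \eqref{EQ:Morita}, Proposition~\ref{PR:generic}(ii) applies to
$(\Mat_e(E),\ad_q)$. It shows that $m\times q$ has Witt index at least $je$ over an odd-degree
extension of $E$. By Springer's theorem, $W\geq je$.
\end{proof}

\begin{lem}\label{LM:index-e}
If $r\geq 2$ and $n$ is $r$-admissible, then $W=e$.
\end{lem}

\begin{proof}
Suppose not. Then $W\geq 2e$ by Lemma~\ref{LM:divisible}. Let $w$ be the largest element of
$\calW$ smaller than $e$. By Theorem~\ref{TH:first-index}, $w>0$.

Since $w$ and $W$ are consecutive elements of $\calW$, the generic splitting tower of $\vphi$
\cite[\S25]{EKM} provides an anisotropic form of dimension $me-2w$ with first Witt index $W-w$.
As $W-w>e$, Theorem~\ref{TH:KM}(i) shows that $e$ divides $me-w-W$. By
Lemma~\ref{LM:divisible}, $e$ then divides $w$, which is impossible because $0<w<e$.
\end{proof}

\begin{thm}\label{TH:separation}
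If $n$ is $r$-admissible, then there is an $e$-dimensional quadratic form $q$ over a field of
characteristic $0$ such that
\[
i_W(n\times q)<e\leq i_W((n+1)\times q).
\]
\end{thm}

\begin{proof}
If $r=1$, then $n=2^{l-1}$ for some $l$, and the form $\beta$ of Lemma~\ref{LM:models}(i)
satisfies $i_W(n\times\beta)=0$ and $i_W((n+1)\times\beta)=2$. We may therefore assume that
$r\geq 2$.

Put $\psi=n\times\qf{z_1,\dots,z_e}$. For a field extension $L/K$, write $w(L)=i_W(\vphi_L)$ and
$w'(L)=i_W(\psi_L)$. Since $\psi$ is a subform of $\vphi$, we have $w'(L)\leq w(L)$. Suppose that
the theorem fails, so that
\begin{equation}\label{EQ:failure}
w(L)\geq e\quad\Longrightarrow\quad w'(L)\geq e.
\end{equation}
Among the extensions $L$ with $w(L)<e$, choose one, $L_0$, for which $(w(L),w'(L))$ is
lexicographically largest. Call this pair $(w,w')$. By Lemma~\ref{LM:index-e} and
\eqref{EQ:failure}, there is also an extension $L_1$ with $w(L_1)=w'(L_1)=e$.

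Let $X$ be the $K$-variety of pairs consisting of a totally isotropic $w$-dimensional subspace
of $\vphi$ and a totally isotropic $w'$-dimensional subspace of $\psi$. Since
$w'\leq w<e\leq\frac12\dim\psi$, it is smooth and geometrically connected. It has a point over
$L_0$ and a point over $L_1$. Applying Lemma~\ref{LM:specialization} to varieties of totally
isotropic subspaces, we see that the extensions $L_i(X)/L_i$ preserve Witt indices.

Let $E=K(X)$, which is a subfield of both $L_0(X)$ and $L_1(X)$. The first inclusion shows that
$(w(E),w'(E))=(w,w')$. Put
\[
\vphi_0=(\vphi_E)_{\an},\qquad \psi_0=(\psi_E)_{\an}.
\]
These forms have dimensions $me-2w$ and $ne-2w'$, both at least $2$.

Suppose that one of $\vphi_0$, $\psi_0$ becomes isotropic over an extension $L/E$. Then
$w(L)\geq e$ by the maximality of $(w,w')$, and $w'(L)\geq e$ by \eqref{EQ:failure}. It follows
that $\vphi_0$ and $\psi_0$ become isotropic over the same extensions of $E$, and that
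$i_1(\vphi_0)\geq e-w$ and $i_1(\psi_0)\geq e-w'$. The extension $L_1(X)$ shows that both
inequalities are equalities. Now Theorem~\ref{TH:KM}(ii) gives
\[
(me-2w)-(e-w)=(ne-2w')-(e-w'),
\]
that is, $w-w'=e$. This contradicts $w<e$.
\end{proof}

\section{The Values of the Hermitian Level}\label{sec:levels}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
Put $e=2^r$.

(a)$\implies$(b): If $n=1$, take one of the division algebras described at the end of the proof
of Proposition~\ref{PR:generic}, with $\C$ replaced by a cyclotomic field containing the
$4d$-th roots of unity.

Assume $n\geq 2$, and let $q$ be a form as in Theorem~\ref{TH:separation}, defined over a field
$E_0$. Let $E=E_0(u,v)$ be a rational function field. According to whether the type is
orthogonal, unitary or symplectic, let $C$ be $E$, $E(\sqrt{-u})$ or the quaternion algebra
$(-u,-v)_E$. Then $N_C$ is $\qf{1}$, $\qf{1,u}$ or $\qf{1,u,v,uv}$, respectively. In each case,
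its tensor product with an anisotropic form over $E_0$ is anisotropic over $E$, and hence over
every odd-degree extension $E'/E$.

The algebra $(A,\tau)=(\Mat_e(C),\ad_q)$ has degree $d$ and the given type. By the previous
paragraph and \eqref{EQ:Morita},
\[
\omega_k(A_{E'},\tau_{E'})=\lfloor i_W(k\times q)/e\rfloor
\]
for all $k$ and all such $E'$. This number is positive for $k=n+1$ and zero for $k=n$.

Let $F$ and $(D,\sigma)$ be given by Proposition~\ref{PR:generic} with $m=n+1$. For every
odd-degree extension $F'/F$, part (i) of that proposition gives
$\omega_{n+1}(D_{F'},\sigma_{F'})\geq 1$, and part (ii) gives $\omega_n(D_{F'},\sigma_{F'})=0$. By
Lemma~\ref{LM:level}, $s(D_{F'},\sigma_{F'})=n$.

\medskip

(b)$\implies$(a): Let $(D,\sigma)$ be an algebra as in (b), defined over $F$, and suppose that
$n$ is not $r$-admissible. By \eqref{EQ:admissible}, there are $l\geq 0$ and a multiple $M$ of
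$2^{l+r}$ such that $0<M-n<2^l$. The form $M\times\qf{1}_\sigma$ is isotropic, because
$M\geq n+1$.

We check that $n\times\qf{1}_\sigma$ satisfies the hypothesis of Theorem~\ref{TH:isotropy}. Let
$E/F$ be an extension as in that theorem. If $\sigma$ is symplectic and $D_E$ is split, then the
form corresponds to an alternating form over $E$, and so it is isotropic. Otherwise,
$(D_E,\sigma_E)\cong(\Mat_e(C),\ad_q)$ with $C$ and $q$ as in \ref{subsec:hermitian}. The
quadratic form $N_C\otimes(M\times q)$ is then isotropic. It is the tensor product of the Pfister
form $2^{l+r}\times N_C$ and a form of dimension at least $2$. By
Lemma~\ref{LM:Pfister-multiple}(i) and \eqref{EQ:Morita},
\[
i_W(M\times q_C)\geq 2^{l+r}>(M-n)e.
\]
The right-hand side is the codimension of $n\times q_C$ in $M\times q_C$, so $n\times q_C$ is
isotropic, as required.

By Theorem~\ref{TH:isotropy}, $n\times\qf{1}_\sigma$ is isotropic over an odd-degree extension
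$F'/F$. As $D_{F'}$ is a division algebra, Lemma~\ref{LM:level} gives
$s(D_{F'},\sigma_{F'})<n$. This contradicts the persistence of the level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:all-values}]
Let $r\geq 1$ be the integer with $2^r\leq n+1<2^{r+1}$. The smallest positive integer which is
not $r$-admissible is $2^{r+1}-1$. Hence $n$ is $r$-admissible, and Theorem~\ref{TH:main}
applies.
\end{proof}

\section{A Restriction Without Odd-Degree Extensions}\label{sec:runs}

The last proof is elementary; it relies only on Lemmas~\ref{LM:level}
and~\ref{LM:Pfister-multiple}.

\begin{proof}[Proof of Theorem~\ref{TH:runs}]
Write $n=s(D,\sigma)$, and note that $t\geq 2$. Suppose that the binary digits of $n$ in
positions $l,\dots,l+t-1$ are all equal to $1$. Let $M$ be the least multiple of $2^{l+t}$
exceeding $n$. Then
\[
2^{l+t}-2^l\leq M-2^l\leq n<M.
\]
Consider the Pfister forms $\rho=2^l\times\qf{1}$ and $\theta=2^t\times\rho$ over $F$. If $\theta$
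were isotropic, hence hyperbolic, then $-1$ would be a sum of $2^{l+t-1}$ squares in $F$. This is
impossible, since $n\geq 2^{l+t}-2^l>2^{l+t-1}$. Thus $\theta$ is anisotropic.

Equip $F^M$ with the quadratic form $M\times\qf{1}$, which is an orthogonal sum of copies of
$\theta$. Identify $D^M$ with $F^M\otimes_F D$. Since $M>n$, the form $M\times\qf{1}_\sigma$ has an
isotropic vector $x\neq 0$. Expanding $x$ in an $F$-basis of $D$, we see that $x\in U\otimes_F D$
for a subspace $U\subseteq F^M$ with $\dim U\leq\dim_F D<2^t$.

Apply Lemma~\ref{LM:Pfister-multiple}(ii) to the projection of $U$ to the first copy of $\theta$.
We obtain a subspace $V$ of this copy which is orthogonal to $U$ and isometric to $c\rho$ for some
$c\in F^\times$. The scalar $c$ is represented by $\theta$, so it is a similarity factor of
$\theta$, and hence of $M\times\qf{1}$. By Witt cancellation,
\[
V^\perp\cong(M-2^l)\times\qf{c}.
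\]
As $x\in V^\perp\otimes_F D$, the form $(M-2^l)\times\qf{1}_\sigma$ is isotropic. By
Lemma~\ref{LM:level}, $n<M-2^l$, a contradiction.

Finally, an integer without $t$ consecutive binary ones has no digit equal to $2^t-1$ in base
$2^t$. There are at most $(2^t-1)^k$ such integers below $2^{tk}$, so they form a set of density
zero. The same is true of the powers of $2$, which account for the case $D=F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}
E.~Bayer-Fluckiger and H.~W. Lenstra, Jr.
\newblock Forms in odd degree extensions and self-dual normal bases.
\newblock \emph{Amer. J. Math.}, 112:359--373, 1990.

\bibitem{DLP}
Z.~D. Dai, T.~Y. Lam and C.~K. Peng.
\newblock Levels in algebra and topology.
\newblock \emph{Bull. Amer. Math. Soc. (N.S.)}, 3:845--848, 1980.

\bibitem{EKM}
R.~Elman, N.~Karpenko and A.~Merkurjev.
\newblock \emph{The Algebraic and Geometric Theory of Quadratic Forms}.
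\newblock Colloquium Publications 56. American Mathematical Society, 2008.

\bibitem{Hoffmann}
D.~W. Hoffmann.
\newblock Levels of quaternion algebras.
\newblock \emph{Arch. Math.}, 90:401--411, 2008.

\bibitem{Karpenko_index}
N.~Karpenko.
\newblock On the first Witt index of quadratic forms.
\newblock \emph{Invent. Math.}, 153:455--462, 2003.

\bibitem{Karpenko_iso}
N.~Karpenko.
\newblock Isotropy of orthogonal involutions. With an appendix by J.-P. Tignol.
\newblock \emph{Amer. J. Math.}, 135:1--15, 2013.

\bibitem{KM}
N.~Karpenko and A.~Merkurjev.
\newblock Essential dimension of quadrics.
\newblock \emph{Invent. Math.}, 153:361--372, 2003.

\bibitem{KZ}
N.~Karpenko and M.~Zhykhovich.
\newblock Isotropy of unitary involutions.
\newblock \emph{Acta Math.}, 211:227--253, 2013.

\bibitem{KMRT}
M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol.
\newblock \emph{The Book of Involutions}.
\newblock Colloquium Publications 44. American Mathematical Society, 1998.

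\bibitem{Lam}
T.~Y. Lam.
\newblock \emph{Introduction to Quadratic Forms over Fields}.
\newblock Graduate Studies in Mathematics 67. American Mathematical Society, 2005.

\bibitem{Lewis}
D.~W. Lewis.
\newblock Sums of hermitian squares.
\newblock \emph{J. Algebra}, 115:466--480, 1988.

\bibitem{PSS}
R.~Parimala, R.~Sridharan and V.~Suresh.
\newblock Hermitian analogue of a theorem of Springer.
\newblock \emph{J. Algebra}, 243:780--789, 2001.

\bibitem{Pfister}
A.~Pfister.
\newblock Zur Darstellung von $-1$ als Summe von Quadraten in einem K\"orper.
\newblock \emph{J. London Math. Soc.}, 40:159--165, 1965.

\bibitem{ST}
W.~Scharlau and A.~Tschimmel.
\newblock On the level of skew fields.
\newblock \emph{Arch. Math.}, 40:314--315, 1983.

\bibitem{Vishik}
A.~Vishik.
\newblock Excellent connections in the motives of quadrics.
\newblock \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 44:183--195, 2011.

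\bibitem{WS}
A.~R. Wadsworth and D.~B. Shapiro.
\newblock On multiples of round and Pfister forms.
\newblock \emph{Math. Z.}, 157:53--62, 1977.

\end{thebibliography}

\end{document}
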